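\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PP}{{\mathbb P}}
\renewcommand{\SS}{{\mathbb S}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{deff*}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Monotone heat kernels on symmetric spaces]
{Monotonicity of heat kernels on compact symmetric spaces:\\ a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all compact symmetric spaces whose heat kernel decreases along every minimal geodesic. The list contains the Grassmannians, the Hermitian symmetric spaces, and the groups $SO(n)$, $Sp(n)$, $SU(3)$, $G_2$, $F_4$. It omits $SU(n)$ for $n\ge4$, as well as $E_6$, $E_7$, $E_8$. We also prove that a compact manifold without conjugate points can have this property only if it is a flat torus, which settles a question of Burchard and Mart\'inez for surfaces. Finally, we exhibit examples that are not locally symmetric.
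\end{abstract}

\maketitle

\section{\bf Introduction}

Suppose that a unit of heat is placed at a point $x$ of a Riemannian manifold. An observer who walks away from $x$ along a shortest path expects the temperature $K_t(x,\cdot)$ to drop. In Euclidean space this can be read off the Gaussian formula. On a compact manifold heat also arrives along other paths, and the expectation may be wrong. It is correct when there is enough rotational symmetry.

\begin{theorem}[\cite{CY,ACMM,NSS}]\label{thm-rank1}
On a compact symmetric space of rank one, $K_t(x,y)$ is a decreasing function of $d(x,y)$ for every $t>0$.
\end{theorem}

Alonso-Or\'an, Chamizo, Mart\'inez, and Mas~\cite{ACMM} asked whether monotonicity up to the cut locus persists in general. Burchard and Mart\'inez showed that it fails for generic metrics, and proved the following.

\begin{theorem}[\cite{BM1,BM2}]\label{thm-BM}
A flat two-dimensional torus has a heat kernel that decreases along all minimal geodesics for all $t>0$ if and only if its lattice is rectangular or hexagonal. On $\SS^2$, only the round metrics have this property.
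\end{theorem}

The hexagonal case is closely related to work of Baernstein~\cite{Ba}. The critical points of the heat kernel on all flat two-dimensional tori have since been classified in~\cite{CLZ}. The examples in these papers are products of rank one spaces and hexagonal tori, and~\cite{BM1} leaves open which others exist, in higher genus or in higher dimension.

We solve this problem for all compact symmetric spaces, with no assumption on rank, irreducibility, or fundamental group. The answer is governed by the regular polytopes that tile Euclidean space by translations: the cube, the hexagon, and the $24$-cell. It produces infinitely many irreducible curved examples of every rank. It also separates spaces that look alike. For instance, the heat kernel is monotone on $SO(7)$ and $Spin(8)$, but not on $Spin(7)$ or $U(7)$.

The proof has two independent halves. For monotonicity, we show that the gradient of the heat kernel solves a cooperative parabolic system on a right-angled simplex. The use of coupled partial derivatives on such a domain goes back to the hexagonal case in~\cite{Ba,BM1}, and invariant cones of gradients are familiar from the hot spots problem~\cite{AB}. What is needed here is a sign condition on the curvature terms, which we verify for all root multiplicities.

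For the converse, we observe that monotonicity forces certain critical points of the distance function to be critical for the heat kernel at all times. Time-independent critical points on flat tori were studied in~\cite{BMVZ}. On a curved space, we extract the consequences from the asymptotics at the cut locus due to Molchanov~\cite{Mo}, and finish with the first eigenspace, as in~\cite{BM1}.

\section{\bf Main results}

All manifolds are compact, connected, and without boundary.

\begin{deff*}[\cite{BM1}]
The heat kernel is {\em geodesically decreasing} at time $t$ if $s\mapsto K_t(\gamma(0),\gamma(s))$ is non-increasing for every minimal geodesic $\gamma$.
\end{deff*}

Our negative results use only the following weak hypothesis.

\medskip
\noindent{\bf (H)}\ {\em The set of times at which $K_t$ is geodesically decreasing has an accumulation point in $(0,\infty]$.}
\medskip

\noindent When (H) fails, monotonicity fails in particular at every sufficiently large time.

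Let $M$ be a symmetric space with base point $o$, and let $\fa\subset T_oM$ be the tangent space of a maximal flat. Its dimension $r$ is the rank. The {\em unit lattice} is $\Lambda=\{H\in\fa:\exp H=o\}$. We normalize the {\em roots} $\Sigma\subset\fa$ so that the Jacobi operator of $H\in\fa$ has the eigenvalues $\pi^2(\alpha\cdot H)^2$, $\alpha\in\Sigma^+$, on $\fa^\perp$. Their multiplicities are denoted by $m_\alpha=m_{-\alpha}$, and $m_\alpha=0$ if $\alpha\notin\Sigma$. Let $\Aut\Lambda$ be the group of linear isometries that preserve $\Lambda$.

\begin{deff*}
We call $M$ {\em regular} if $\Lambda$ is similar to $\ZZ^r$, $A_2$, or $D_4$, and $m$ is invariant under $\Aut\Lambda$.
\end{deff*}

The Voronoi cells of these lattices are the cube, the regular hexagon, and the $24$-cell, respectively.

\begin{theorem}\label{thm-main}
For a compact symmetric space $M$, the following are equivalent.
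\begin{enumerate}
\item For every $t>0$, the heat kernel decreases strictly along all minimal geodesics.
\item $M$ satisfies {\rm (H)}.
\item $M$ is a Riemannian product of regular spaces.
\end{enumerate}
\end{theorem}

Cartan's classification turns this into a list.

\begin{corr}\label{cor-list}
A compact symmetric space satisfies {\rm (H)} if and only if it is a product of rescaled copies of the following spaces, with their standard metrics.

{\em Cube:} the spheres $\SS^n$, $n\ge1$, and the Cayley plane; the Grassmannians of unoriented subspaces of $\RR^n$, $\CC^n$, $\HH^n$; the irreducible Hermitian symmetric spaces; $SO(n)$ and $Sp(n)$; the quotients by $\ZZ_2$ of $\Gr_2(\HH^4)$ and $SU(8)/Sp(4)$; and $(\SS^n\times\SS^n)/\pm1$, with equal radii.

{\em Hexagon:} the torus $\RR^2/A_2$; the spaces $SU(3)/SO(3)$, $SU(3)$, $SU(6)/Sp(3)$, $E_6/F_4$ and their adjoint spaces; $G_2$ and $G_2/SO(4)$.

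{\em $24$-cell:} the torus $\RR^4/D_4$; the spaces $Spin(8)$, $SO(8)/SO(4)\times SO(4)$ and their adjoint spaces; $F_4$ and the quaternion-K\"ahler spaces of $F_4$, $E_6$, $E_7$, $E_8$.
\end{corr}

Thus the compact simple Lie groups with monotone heat kernel are exactly
$$SO(n),\quad Sp(n),\quad SU(3),\quad PSU(3),\quad Spin(8),\quad PSO(8),\quad G_2,\quad F_4\,.$$

The other two results do not assume symmetry. The first disposes of higher genus.

\begin{theorem}\label{thm-ncp}
A manifold without conjugate points that satisfies {\rm (H)} is a flat torus, and hence appears in Corollary~\ref{cor-list}. A surface satisfies {\rm (H)} if and only if it is a round sphere, a round projective plane, a rectangular torus, or a hexagonal torus.
\end{theorem}

The second shows that from dimension three on, symmetric spaces are not the only examples. Consider the fibrations $\RR\PP^{2n+1}\to\CC\PP^n$ and $\CC\PP^{2n+1}\to\HH\PP^n$, $n\ge1$. Let $g_\tau$ be obtained from the standard metric on the total space by multiplying it by $(1+\tau)^{-1}$ along the fibers.

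\begin{theorem}\label{thm-berger}
For all $\tau\ge0$ and $t>0$, the heat kernel of $g_\tau$ is geodesically decreasing.
\end{theorem}

For $\tau>0$ these metrics are not locally symmetric. They include the nearly K\"ahler metric on $\CC\PP^3$ (see~\cite{Zi}). We do not know whether (H) forces a manifold to be homogeneous.

Section~\ref{sec-flat} reduces the problem to a maximal flat. Monotonicity on regular spaces is proved in Section~\ref{sec-new}, and the converse occupies Sections~\ref{sec-nec} and~\ref{sec-non}. Theorems~\ref{thm-ncp} and~\ref{thm-berger} are proved in Section~\ref{sec-beyond}.

\section{\bf Reduction to a flat}\label{sec-flat}

Let $M$ be a compact symmetric space of dimension $n$, and $G$ the identity component of its isometry group. We write $\alpha^\vee=2\alpha/|\alpha|^2$ for the coroots, $s_\alpha$ for the reflections, $W$ for the Weyl group, and $V$ for the closed Voronoi cell of $\Lambda$ about $0$. We need four classical facts~\cite{He1,He2,Lo,Sa,Ta}.

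\smallskip
\noindent{\bf (F1)} Every root satisfies $\alpha^\vee\in\Lambda$ and $\alpha\cdot\Lambda\subset\ZZ$, and $W$ preserves $\Lambda$ and $m$. The pair $(\Lambda,m)$ determines $M$, and an orthogonal splitting of this pair corresponds to a Riemannian product.

\smallskip
\noindent{\bf (F2)} Every geodesic is congruent to one of the form $\exp(sH)$, $0\le s\le1$, with $H\in\fa$. It is minimal if and only if $H\in V$. The Jacobian of the exponential map at $H$ is
$$J(H)=\prod_{\alpha\in\Sigma^+}\Bigl(\frac{\sin\pi\alpha\cdot H}{\pi\alpha\cdot H}\Bigr)^{m_\alpha}.$$
The minimal geodesics from $o$ to $y=\exp H$ are the curves $\exp s(H-\ell)$, where $\ell$ is a lattice point nearest to $H$, and their images under $G_{o,y}$. Here $G_{o,y}$ is the identity component of the subgroup fixing $o$ and $y$. A geodesic with non-conjugate endpoints is isolated, and is therefore fixed by $G_{o,y}$.

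\smallskip
\noindent{\bf (F3)} If a solution of the heat equation is invariant under the stabilizer of $o$, then its pullback to $\fa$ is smooth and $\Lambda$-periodic, and satisfies
\begin{equation}\label{eq-radial}
\delta\,\partial_tu=\operatorname{div}(\delta\nabla u)\,,\qquad
\delta(H)=\prod_{\alpha\in\Sigma^+}|\sin\pi\alpha\cdot H|^{m_\alpha}\,.
\end{equation}

\noindent{\bf (F4)} The function $u_t(H):=K_t(o,\exp H)$ has the expansion
$$u_t=\sum_\lambda e^{-\lambda t}P_\lambda\,,\qquad
P_\lambda=\frac1{\operatorname{vol}M}\sum_{\lambda(\mu)=\lambda}d_\mu\phi_\mu\,.$$
Here $\mu$ runs over the dominant vectors in the dual lattice $\Lambda^*$, $d_\mu$ is the dimension of the corresponding representation, and
\begin{equation}\label{eq-eigen}
\lambda(\mu)=4\pi^2\Bigl(|\mu|^2+\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha|\alpha\cdot\mu|\Bigr).
\end{equation}
The spherical function $\phi_\mu$ has $\phi_\mu(0)=1$. It is a linear combination of exponentials $e^{2\pi i\nu\cdot H}$, $\nu\in\Lambda^*$, with $\nu\in W\mu$ or $\lambda(\nu)<\lambda(\mu)$.

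\smallskip
By (F2), $K_t$ is geodesically decreasing if and only if
\begin{equation}\label{eq-mono}
H\cdot\nabla u_t(H)\le0\qquad(H\in V)\,.
\end{equation}
Since heat kernels multiply, a product is geodesically decreasing at time $t$ if and only if each factor is.

We approximate $u_t$ by solutions of~\eqref{eq-radial} with initial values $f(\operatorname{dist}(H,\Lambda))$. Here $f$ is smooth, non-increasing, constant near $0$, and supported in a short interval. After normalization, these {\em approximate kernels} converge to $u_t$ with all derivatives. Smooth periodic solutions of~\eqref{eq-radial} are determined by their initial values, because $\int u^2\delta$ is non-increasing. Consequently, {\em the approximate kernels, $u_t$, and each $P_\lambda$ are invariant under every element of $\Aut\Lambda$ that preserves $m$.}

Recall that a lattice is uniquely an orthogonal sum of indecomposable ones. An integral indecomposable lattice generated by its set $\Phi$ of vectors of squared length $2$ is a {\em root lattice} $A_r$, $D_r$, or $E_r$~\cite{CS}. We use the coordinates $D_r=\{x\in\ZZ^r:\sum x_i\text{ even}\}$, and regard $A_3$ as $D_3$. For $A_2$ and $D_4$, let $\Phi'$ be the set of shortest non-zero vectors of the dual lattice. For the other $D_r$, let $\Phi'=\{\pm e_i\}$. In all remaining cases, let $\Phi'=\emptyset$.

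\begin{lemma}\label{lem-roots}
Each root either lies in the span of one indecomposable summand of $\Lambda$, or equals $\pm(v_i\pm v_j)/|v_i|^2$ for two summands $\ZZ v_i,\ZZ v_j$ with $|v_i|=|v_j|$. If $\Lambda$ is a root lattice of rank at least two, then $\Sigma\subset\Phi\cup\Phi'$.
\end{lemma}

\begin{proof}
Write $\alpha^\vee=kv$ with $v$ primitive and $k\ge1$. Then $\alpha\cdot v=2/k$ is an integer. If $k=2$, then $\ZZ v$ is an orthogonal summand. Otherwise $\alpha^\vee$ is primitive.

The reflection $s_\alpha$ permutes the summands. If it preserves each of them, then $\alpha$ lies in the span of one. If it moves a summand, then the span of that summand meets $\alpha^\perp$ trivially. So it has rank one, and $\alpha^\vee=\pm(v_i\pm v_j)$.

In a root lattice, the primitive vectors whose reflections preserve $\Lambda$ form an irreducible root system whose shortest elements are $\Phi$. This system is $G_2$ for $A_2$, $F_4$ for $D_4$, $C_r$ for the other $D_r$, and $\Phi$ otherwise. Its dual is $\Phi\cup\Phi'$.
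\end{proof}

\section{\bf The new examples}\label{sec-new}

\begin{prop}\label{prop-regular}
On a regular space, the heat kernel decreases strictly along all minimal geodesics for every $t>0$.
\end{prop}

After scaling, $\Lambda$ is $\ZZ^r$, $A_2$, or $D_4$. Then $\Aut\Lambda\ltimes\Lambda$ is an affine reflection group of type $\tilde C_r$, $\tilde G_2$, or $\tilde F_4$. It has a fundamental simplex
\begin{equation}\label{eq-A}
A=\Bigl\{\textstyle\sum z_if_i:\ 1\ge k_1z_1\ge\dots\ge k_rz_r\ge0\Bigr\}
\end{equation}
with $V=(\Aut\Lambda)A$, where the $f_i$ are the following mutually orthogonal vectors.
\begin{itemize}
\item For $\ZZ^r$: $f_i=e_i$, with $k_i=2$.
\item For $A_2\subset\RR^3$: $(1,-1,0)$ and $(1,1,-2)$, with $k=(2,6)$.
\item For $D_4$: $(1,1,0,0)$, $(1,-1,2,0)$, $(1,-1,-1,3)$, and $(1,-1,-1,-1)$, with $k=(2,6,12,4)$.
\end{itemize}
The hyperplanes $\alpha\cdot H\in\ZZ$ are mirrors of this group. Hence $\delta$ is positive in the interior of $A$, and it is smooth up to the boundary. With $\chi(s)=\sin^{-2}(\pi s)$, the Hessian of $\log\delta$ is
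$$B=-\pi^2\sum_{\alpha\in\Sigma^+}m_\alpha\,\chi(\alpha\cdot H)\,\alpha\otimes\alpha\,,$$
which is negative semidefinite. The key point is the sign of its off-diagonal entries.

\begin{lemma}\label{lem-sign}
In the interior of $A$, we have $f_i\cdot Bf_j\ge0$ for $i\ne j$.
\end{lemma}

\begin{proof}
Since $m$ is invariant, it suffices to show for each $\Aut\Lambda$-orbit of possible roots that
$$Q_{ij}:=\sum(\alpha\cdot f_i)(\alpha\cdot f_j)\,\chi(\alpha\cdot H)\le0\qquad(i<j)\,,$$
where one root is taken from each pair $\pm\alpha$. On $(0,1)$, the function $\chi$ is convex and $\chi(1-s)=\chi(s)$. In particular,
\begin{equation}\label{eq-chi}
\chi(s)\le\chi(s')\qquad\text{if}\quad0<s'\le s\le1-s'\,.
\end{equation}

{\em The cube.} By Lemma~\ref{lem-roots}, only the roots $e_i\pm e_j$ contribute. Hence $Q_{ij}=\chi(z_i+z_j)-\chi(z_i-z_j)\le0$ by~\eqref{eq-chi}.

\smallskip
{\em The hexagon.} Up to sign, the values $\alpha\cdot H$ are $2z_1$, $z_1\pm3z_2$ on $\Phi$, and $2z_2$, $z_1\pm z_2$ on $\Phi'$. So $Q_{12}=k\bigl(\chi(z_1+kz_2)-\chi(z_1-kz_2)\bigr)$ with $k=3$ or $k=1$, and~\eqref{eq-chi} applies again.

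\smallskip
{\em The $24$-cell, orbit $\Phi$.} Set
$$p_1=z_2+4z_3\,,\qquad p_2=z_2-2z_3+2z_4\,,\qquad p_3=z_2-2z_3-2z_4\,.$$
By~\eqref{eq-A}, $\frac12>z_1>3z_2>p_1>p_2>|p_3|$. The twelve values $\alpha\cdot H$ are
$$2z_1\,,\qquad z_1\pm3z_2\,,\qquad z_1\pm p_k\,,\qquad 3z_2-p_k\qquad(k=1,2,3)\,,$$
and $\alpha\cdot f_i$ is the coefficient of $z_i$. Define
\begin{gather*}
E(p)=\chi(z_1-p)-\chi(z_1+p)\,,\qquad C(p)=\chi(z_1-p)+\chi(z_1+p)\,,\\
\Theta(p)=C(p)-2\chi(3z_2-p)\,.
\end{gather*}
On $|p|<z_1$, the function $C$ is even and convex. The function $E$ is odd and non-decreasing, since $E'(p)=\chi'(1-z_1+p)-\chi'(z_1+p)$. On $|p|<3z_2$, the function $\Theta$ is non-increasing, since
$$\Theta'(p)=2\chi'(3z_2-p)-\chi'(z_1-p)-\chi'(1-z_1-p)\le0\,.$$
Collecting terms gives
\begin{align*}
Q_{12}&=-3E(3z_2)-E(p_1)-E(p_2)-E(p_3)\,,\\
Q_{13}&=-4E(p_1)+2E(p_2)+2E(p_3)\,,\\
Q_{14}&=-2E(p_2)+2E(p_3)\,,\\
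Q_{23}&=4\Theta(p_1)-2\Theta(p_2)-2\Theta(p_3)\,,\\
Q_{24}&=2\Theta(p_2)-2\Theta(p_3)\,,\\
Q_{34}&=4\bigl(C(p_3)-C(p_2)\bigr)+4\bigl(\chi(3z_2-p_3)-\chi(3z_2-p_2)\bigr)\,.
\end{align*}
All six are non-positive by the ordering of the $p_k$. For the last bracket we use~\eqref{eq-chi} and $6z_2-p_2-p_3=4z_2+4z_3\le1$.

\smallskip
{\em The $24$-cell, orbit $\Phi'$.} Set
$$w_1=1-z_1-z_2-z_3\,,\quad w_2=z_1-z_2-z_3\,,\quad w_3=2z_2-z_3\,,\quad w_4=3z_3\,.$$
Then $w_1>w_2>w_3>w_4>z_4>0$ and $\sum w_k=1$. Up to the substitution $s\mapsto1-s$, which does not affect $Q_{ij}$, the twelve values $\alpha\cdot H$ are
$$2z_4\,,\qquad w_k\pm z_4\quad(k\le4)\,,\qquad w_k+w_4\quad(k\le3)\,.$$
Define
\begin{gather*}
D(w)=\chi(w-z_4)-\chi(w+z_4)\,,\qquad F(w)=\chi(w-z_4)+\chi(w+z_4)\,,\\
\Psi(w)=F(w)-2\chi(w+w_4)\,.
\end{gather*}
Since $\chi'$ increases, $D$ and $\Psi$ are non-increasing on $(z_4,1-w_4)$. Now
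\begin{align*}
Q_{12}&=F(w_1)-F(w_2)+\chi(w_1+w_4)-\chi(w_2+w_4)\,,\\
Q_{13}&=\Psi(w_1)-\Psi(w_2)\,,\\
Q_{23}&=\Psi(w_1)+\Psi(w_2)-2\Psi(w_3)\,,\\
Q_{14}&=D(w_1)-D(w_2)\,,\\
Q_{24}&=D(w_1)+D(w_2)-2D(w_3)\,,\\
Q_{34}&=D(w_1)+D(w_2)+D(w_3)-3D(w_4)\,.
\end{align*}
The last five are non-positive by the ordering of the $w_k$. The first is non-positive by three applications of~\eqref{eq-chi}, because $w_1+w_2+2w_4\le1$.
\end{proof}

\begin{lemma}\label{lem-cone}
Let $u$ be a smooth solution of~\eqref{eq-radial} that is invariant under $\Aut\Lambda\ltimes\Lambda$. If $f_i\cdot\nabla u\le0$ on $A$ for all $i$ at time zero, then the same holds at all later times.
\end{lemma}

\begin{proof}
Write $v=\nabla u$ in the orthonormal basis $f_i/|f_i|$, and split it componentwise as $v=v^+-v^-$. Differentiating~\eqref{eq-radial} gives
$$\delta\,\partial_tv_i=\operatorname{div}(\delta\nabla v_i)+\delta\,(Bv)_i\,.$$
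The last term is bounded on $A$, since the other two are. We multiply by $v_i^+$, sum, and integrate by parts:
$$\frac12\frac d{dt}\int_A|v^+|^2\delta
=-\int_A|\nabla v^+|^2\delta+\int_A(v^+\cdot Bv)\,\delta+\int_{\partial A}(v^+\cdot\partial_\nu v)\,\delta\,.$$
Here $v^+\cdot Bv^+\le0$. Also $v^+\cdot Bv^-\ge0$, by Lemma~\ref{lem-sign} and because $v_i^+v_i^-=0$. So the second integral is non-positive.

The function $u$ is even across each face of $A$. On a face with normal $\nu$ it follows that $v\cdot\nu=0$, and that $\partial_\nu v$ is parallel to $\nu$. By~\eqref{eq-A}, $\nu$ has either one non-zero component, or two of opposite signs. In both cases $v\cdot\nu=0$ implies $v^+\cdot\nu=0$, so the boundary integral vanishes. Thus $\int_A|v^+|^2\delta$ is non-increasing, and it is zero initially.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-regular}]
On $A$, the initial gradient of an approximate kernel is a non-positive multiple of $H$, and all coordinates $z_i$ of $H$ are non-negative. Lemma~\ref{lem-cone} applies, and in the limit
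\begin{equation}\label{eq-partial}
f_i\cdot\nabla u_t\le0\quad\text{on }A\qquad(i=1,\dots,r)\,.
\end{equation}
This gives~\eqref{eq-mono} on $A$, and by symmetry on $V$.

For $0\ne H\in V$, the function $s\mapsto u_t(sH)$ is real analytic. It is not constant, because for $y\ne o$
$$K_t(o,o)-K_t(o,y)=\tfrac12\|K_{t/2}(o,\cdot)-K_{t/2}(y,\cdot)\|_2^2>0\,.$$
Hence it decreases strictly on $[0,1]$.
\end{proof}

\noindent{\bf Remark.} Inequality~\eqref{eq-partial} says more than geodesic monotonicity. On a Grassmannian, the heat kernel is non-increasing in each principal angle separately. On every regular space, $K_t(o,\cdot)$ attains its minimum at the points farthest from $o$, which extends the theorem of Baernstein~\cite{Ba}.

\section{\bf Necessary conditions}\label{sec-nec}

In this section, $M$ is a compact symmetric space that satisfies (H).

A set $S\subset\Lambda$ will be called a {\em cell} with {\em center} $c$ if $S$ is the set of all lattice points nearest to $c$, and $c$ lies in the relative interior of the convex hull of $S$. In that case $c=\sum\beta_i\ell_i$ with $\ell_i\in S$, $\beta_i>0$, and $\sum\beta_i=1$.

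For any points $\ell_i$ at distance $R$ from $c=\sum\beta_i\ell_i$, with $\sum\beta_i=1$, we have
\begin{equation}\label{eq-power}
\sum\beta_i|p-\ell_i|^2=|p-c|^2+R^2\qquad(p\in\fa)\,.
\end{equation}
This yields a useful test. Suppose that the minimal squared length in $\Lambda$ is $2$. Then {\em a lattice simplex with circumradius $R<1$, whose circumcenter lies in its relative interior, is a cell.} Indeed, any other lattice point $p$ has $|p-c|^2\ge2-R^2>R^2$. In particular, regular simplices with edge length $\sqrt2$ are cells.

\begin{lemma}\label{lem-critical}
Let $S$ be a cell with center $c$. For all $t>0$, all $\ell\in S$, and all $w$ orthogonal to $S-c$,
$$\nabla u_t(c)=0\,,\qquad(c-\ell)\cdot\nabla^2u_t(c)\,w=0\,.$$
Moreover, $\nabla P_\lambda(c)=0$ for every $\lambda$.
\end{lemma}

\begin{proof}
Suppose first that~\eqref{eq-mono} holds at time $t$. For small $w\perp S-c$, the points of $S$ are still nearest to $c+w$. Therefore
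$$h_i(w):=(c+w-\ell_i)\cdot\nabla u_t(c+w)\le0\,.$$
We have $\sum\beta_ih_i(w)=w\cdot\nabla u_t(c+w)$. Taking $w=0$ shows that all $h_i(0)$ vanish. Letting $\pm w$ tend to zero shows that $w\cdot\nabla u_t(c)=0$. Together these give $\nabla u_t(c)=0$. Each $h_i$ is maximal at $w=0$, and the vanishing of its derivative is the second identity.

By (F4), the left hand sides of both identities are Dirichlet series in $t$. Their zeros accumulate in $(0,\infty]$, so all their coefficients vanish.
\end{proof}

We shall evaluate these identities as $t\to0$. Part~(a) of the next lemma is the classical expansion~\cite{Mo,NS}, and part~(b) comes from the same argument.

\begin{lemma}\label{lem-small}
Let $y\ne o$, and let $d=d(o,y)$. Parametrize geodesics on $[0,1]$.

{\rm (a)} Suppose that the minimal geodesics $\exp(sX_j)$ from $o$ to $y$ are finite in number and have non-conjugate endpoints. Extend each $X_j$ to a local inverse of $\exp$. Then near $y$, for some $\eps>0$,
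$$K_t(o,\cdot)=(4\pi t)^{-n/2}\sum_je^{-|X_j|^2/4t}\bigl(J(X_j)^{-1/2}+O(t)\bigr)+O\bigl(e^{-(d^2+\eps)/4t}\bigr),$$
where the error terms are bounded in $C^2$.

{\rm (b)} Let $e\in T_yM$. Suppose that one minimal geodesic from $o$ to $y$ has non-conjugate endpoints, that all the others satisfy $\dot\gamma(1)\cdot e>0$, and that at least one has conjugate endpoints. Then $e\cdot\nabla_yK_t(o,y)<0$ for small $t$.
\end{lemma}

\begin{proof}
Write $K_t(o,y)=\int K_{t/2}(o,z)K_{t/2}(z,y)\,dz$. The function $h(z)=2d(o,z)^2+2d(z,y)^2$ attains its minimum $d^2$ exactly at the midpoints of minimal geodesics. Its Hessian at such a point is degenerate if and only if the endpoints are conjugate.

By the Gaussian bounds for the heat kernel and its derivatives, the complement of a neighborhood of the midpoints contributes $O(e^{-(d^2+\eps)/4t})$. Near the midpoints, both factors have smooth Minakshisundaram--Pleijel expansions. Laplace's method gives (a).

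In (b), the differentiated integrand is $-t^{-n-1}e^{-h/4t}(b(z)+O(t))$. Here $b$ is continuous, and at the midpoint of $\gamma$ it has the sign of $\dot\gamma(1)\cdot e$. Near the midpoint of the first geodesic, which is isolated, the integral of $e^{-(h-d^2)/4t}$ is $O(t^{n/2})$. Near the remaining midpoints, $b$ is bounded below by a positive constant. There the same integral, divided by $t^{n/2}$, tends to infinity. This follows by rescaling about a degenerate minimum and applying Fatou's lemma.
\end{proof}

Set $a=J^{-1/2}$ and $\cR=\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha\otimes\alpha$. Up to the factor $\pi^2$, the latter is the Ricci tensor on $\fa$.

\begin{lemma}[Edges]\label{lem-edge}
Let $\{0,v\}$ be a cell. Then either $v$ is a coroot, or $|\alpha\cdot v|\le1$ for all roots $\alpha$. In both cases, $v$ is an eigenvector of $\cR$.
\end{lemma}

\begin{proof}
If $\alpha\cdot v\ge2$, then $\alpha^\vee\cdot(v-\alpha^\vee)\ge0$. So $\alpha^\vee$ lies in the closed ball with diameter $[0,v]$, and hence equals $v$. A coroot is an eigenvector because $\cR$ commutes with $s_\alpha$.

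In the other case, (F2) shows that exactly two minimal geodesics join $o$ to $\exp(v/2)$, both with non-conjugate endpoints. Let $w\perp v$. Since $a$ is even, Lemma~\ref{lem-small}(a) gives
$$\partial_v\partial_wu_t(v/2)=(4\pi t)^{-n/2}e^{-|v|^2/16t}\Bigl(-\frac{|v|^2}{2t}\,\partial_wa(v/2)+O(1)\Bigr).$$
By Lemma~\ref{lem-critical}, $\nabla a(v/2)$ is parallel to $v$. On the other hand,
$$\nabla\log a(H)=\sum_{\alpha\in\Sigma^+}\frac{m_\alpha}2\Bigl(\frac1{\alpha\cdot H}-\pi\cot\pi\alpha\cdot H\Bigr)\alpha\,.$$
The bracket equals $0$ or $\pm2$ when $\alpha\cdot H$ equals $0$ or $\pm\frac12$. Thus $\nabla\log a(v/2)=\cR v$.
\end{proof}

The next proposition is the heart of the converse. Curvature gives different weights to the three geodesics that meet at the center of a triangle. We show that these weights can never compensate for a lack of symmetry.

\begin{prop}[Triangles]\label{prop-triangle}
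Every triangular cell $\{\ell_1,\ell_2,\ell_3\}$ is equilateral. Either all of its edges are coroots, or none is.
\end{prop}

\begin{proof}
The triangle is acute. Let $c$ be its center and $R$ its circumradius. For $\{i,j,k\}=\{1,2,3\}$, set
$$g_i=(\ell_i-\ell_j)\cdot(\ell_i-\ell_k)>0\,,\qquad q_i=\frac{g_jg_k}{g_1g_2+g_2g_3+g_3g_1}\,.$$
The usual formula for the barycentric coordinates of the circumcenter reads
\begin{equation}\label{eq-beta}
\beta_i=\tfrac12(1-q_i)\in(0,\tfrac12)\,.
\end{equation}

Each edge is a cell. To see this, let a third lattice point $p$ lie in the closed ball with diameter $[\ell_1,\ell_2]$. Then so does $p'=\ell_1+\ell_2-p$, and $|p-c|^2+|p'-c|^2\le2R^2$. So $p$ or $p'$ equals $\ell_3$, which contradicts acuteness. Hence Lemma~\ref{lem-edge} applies to all three edges.

\smallskip
{\em Case 1: $\ell_1-\ell_2=\alpha^\vee$ is a coroot.} The reflection that exchanges $\ell_1$ and $\ell_2$ preserves $\Lambda$ and fixes $c$, so it fixes $\ell_3$. Its linear part $s_\alpha$ exchanges the other two edges. If these are coroots, the same reasoning shows that the triangle is equilateral.

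Suppose that they are not. By Lemma~\ref{lem-edge}, every root has inner product at most $\beta_1+\beta_2<1$ with $c-\ell_3$, in absolute value. So the geodesic $\exp s(c-\ell_3)$ has non-conjugate endpoints, and is fixed by $G_{o,y}$, where $y=\exp c$. Its final velocity $c-\ell_3$ is a negative multiple of $e=c-\frac12(\ell_1+\ell_2)$. Hence $G_{o,y}$ fixes $e$.

By (F2), every other minimal geodesic to $y$ therefore satisfies
$$\dot\gamma(1)\cdot e=(c-\ell_1)\cdot e=(c-\ell_2)\cdot e=|e|^2>0\,.$$
Since $\alpha\cdot(c-\ell_2)=1$, one of them has conjugate endpoints. Lemma~\ref{lem-small}(b) now gives $\nabla u_t(c)\ne0$ for small $t$, contrary to Lemma~\ref{lem-critical}.

\smallskip
{\em Case 2: no edge is a coroot.} For each root, the three integers $\alpha\cdot\ell_i$ differ by at most one. So exactly three minimal geodesics join $o$ to $\exp c$, all with non-conjugate endpoints. Lemmas~\ref{lem-critical} and~\ref{lem-small}(a) give $\sum a(c-\ell_i)(c-\ell_i)=0$. This means that $a(c-\ell_i)/\beta_i$ does not depend on $i$.

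Let $\Sigma_i$ consist of the roots with $\alpha\cdot(\ell_i-\ell_j)=\alpha\cdot(\ell_i-\ell_k)=1$, and let $N_i=\sum_{\alpha\in\Sigma_i}m_\alpha$. A root that is not constant on the triangle belongs, up to sign, to exactly one $\Sigma_i$. For $\alpha\in\Sigma_i$,
$$|\alpha\cdot(c-\ell_i)|=1-\beta_i\,,\qquad|\alpha\cdot(c-\ell_j)|=|\alpha\cdot(c-\ell_k)|=\beta_i\,,$$
and the corresponding sines agree. Therefore $a(c-\ell_i)$ is proportional to $\bigl((1-\beta_i)/\beta_i\bigr)^{N_i/2}$.

The edges are pairwise non-orthogonal eigenvectors of $\cR$, so they share an eigenvalue $\kappa\ge0$. It follows that
$$N_i=(\ell_i-\ell_j)\cdot\cR(\ell_i-\ell_k)=\kappa g_i=\kappa'/q_i\,,$$
where $\kappa'\ge0$ does not depend on $i$. Taking logarithms and using~\eqref{eq-beta}, we find that
$$q\ \mapsto\ -\log(1-q)+\frac{\kappa'}{2q}\log\frac{1+q}{1-q}$$
takes the same value at $q_1,q_2,q_3$. This function is strictly increasing on $(0,1)$, as its power series shows. Hence the $q_i$ are equal, and so are the $g_i$.
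\end{proof}

\begin{prop}\label{prop-lattice}
Every indecomposable summand $\Lambda_0$ of $\Lambda$ is similar to a root lattice.
\end{prop}

\begin{proof}
Cells of $\Lambda_0$ are cells of $\Lambda$. Rescale so that the shortest non-zero vectors of $\Lambda_0$ have squared length $2$, and let $\Phi$ be the set of these vectors. For $v,z\in\Phi$ with $z\ne\pm v$ we have $|v\cdot z|\le1$. If $0<v\cdot z<1$, then $\{0,v,z\}$ is acute, with $R^2=2/(2+v\cdot z)<1$. It would be a cell that is not equilateral. So all inner products in $\Phi$ are integers.

Let $\Gamma$ be the lattice generated by $\Phi$, and let $\Gamma'=\Gamma\oplus(\Lambda_0\cap\Gamma^\perp)$. Since $\Lambda_0$ is indecomposable, it suffices to prove that $\Gamma'=\Lambda_0$. If this fails, let $z$ be a shortest vector in $\Lambda_0\setminus\Gamma'$, and set $N=|z|^2>2$. By minimality,
$$2p\cdot z\le|p|^2\qquad(p\in\Gamma')\,.$$
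Since $z$ is not orthogonal to $\Gamma$, some $v\in\Phi$ has $0<v\cdot z\le1$. The triangle $\{0,v,z\}$ is acute and not equilateral. We show that it is a cell, which contradicts Proposition~\ref{prop-triangle}.

Write its circumcenter as $c=\beta_1v+\beta_2z$, and set $\beta_0=1-\beta_1-\beta_2$. By~\eqref{eq-beta}, all $\beta_i$ lie in $(0,\frac12)$. If $p\in\Gamma'\setminus\{0,v\}$, then also $2p\cdot v\le|p|^2$, and
$$|p-c|^2-R^2=|p|^2-2p\cdot c\ge\beta_0|p|^2>0\,.$$
If $p\in\Lambda_0\setminus\Gamma'$ and $p\ne z$, then $|p|^2\ge N$, $|p-v|^2\ge N$, and $|p-z|^2\ge2$. We subtract~\eqref{eq-power} at $0$ from~\eqref{eq-power} at $p$, and obtain
$$|p-c|^2-R^2\ge(1-2\beta_2)N+2\beta_2-2\beta_1>2\beta_0>0\,.\qedhere$$
\end{proof}

\section{\bf Non-monotonicity on the remaining spaces}\label{sec-non}

The root lattices of higher rank are handled with the first eigenspace. By (F4), $P_{\lambda_1}$ is a constant plus a non-zero combination of the exponentials $e^{2\pi i\mu\cdot H}$, where $\mu$ minimizes~\eqref{eq-eigen} over $\Lambda^*\setminus\{0\}$. In each case we find the center of a cell where $\nabla P_{\lambda_1}\ne0$, in violation of Lemma~\ref{lem-critical}.

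\begin{prop}\label{prop-AE}
Let $\Lambda$ be $A_r$ with $r\ge4$, or one of $E_6$, $E_7$, $E_8$. If $m$ is constant on $\Phi$, then {\rm (H)} fails.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-roots}, $\Sigma\subset\Phi$. We claim that the minimizers of $\lambda(\mu)$ are the shortest non-zero vectors of $\Lambda^*$. The function $\lambda$ is strictly convex and invariant under the reflections of $\Phi$. If $\alpha\cdot\mu\ge2$ for some $\alpha\in\Phi$, then $\mu-\alpha$ lies strictly between $\mu$ and $s_\alpha\mu$. Hence a minimizer either belongs to $\Phi$, or has $|\alpha\cdot\mu|\le1$ for all $\alpha\in\Phi$.

Let $h$ be the Coxeter number, so that $\sum_{\Phi^+}(\alpha\cdot\mu)^2=h|\mu|^2$. Then $\sum_{\Phi^+}|\alpha\cdot\mu|$ equals $2h-2$ for vectors of the first kind, and $h|\mu|^2$ for those of the second. For $E_8$ only the first kind occurs. Otherwise the shortest dual vectors are of the second kind, with $|\mu|^2\le\frac32$, and $h\ge5$. The claim follows.

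The shortest dual vectors form one orbit under $\Aut\Lambda$. Up to an additive constant, $P_{\lambda_1}$ is therefore a non-zero multiple of $P(H)=\sum\cos2\pi\mu\cdot H$, summed over this orbit.

\smallskip
For $A_r$ we have $P=2\sum_{i=1}^{r+1}\cos2\pi x_i$ on the hyperplane $\sum x_i=0$. The cell $\{0,e_1-e_2,e_1-e_3\}$ has center $(\frac23,-\frac13,-\frac13,0,\dots,0)$. The gradient of $P$ at this point is a non-zero multiple of the projection of $(1,1,1,0,\dots,0)$ to the hyperplane, and does not vanish.

\smallskip
For $E_r$ we use the standard sublattice $D_k$, with $k=5,6,8$ for $r=6,7,8$. Write $H=(x,y)\in\RR^k\times\RR^{r-k}$, and let $\sigma$ change the sign of $x_k$. The shortest dual vectors whose $x$-part is integral form a $\sigma$-invariant set. The others are $(\eta,0)$ for $E_7$ and $E_8$, and $\pm(\eta,\frac1{2\sqrt3})$ for $E_6$. Here $\eta$ runs over the vectors $(\pm\frac12,\dots,\pm\frac12)$ whose number of minus signs has a fixed parity. Consequently $P-P\circ\sigma$ is a non-zero multiple of
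$$\prod_{j=1}^k\sin\pi x_j\quad(r=7,8)\,,\qquad\quad\sin\frac{\pi y}{\sqrt3}\,\prod_{j=1}^5\sin\pi x_j\quad(r=6)\,.$$
The regular simplex $\{e_j-e_1:1\le j\le k\}$ and its image under $\sigma$ both lie in $D_k$, and both are cells. The first has center $c=\bigl((\frac1k,\dots,\frac1k)-e_1,\,0\bigr)$. At $c$ no $\sin\pi x_j$ or $\cos\pi x_j$ vanishes, so $\nabla(P-P\circ\sigma)(c)\ne0$. Hence $c$ and $\sigma c$ cannot both be critical for $P$.
\end{proof}

\begin{prop}\label{prop-D}
Let $\Lambda=D_r$ with $r\ge3$. Suppose that $m$ equals $m_0\ge0$ on $\Phi$, equals $m_1\ge0$ on $\{\pm e_i\}$, and vanishes elsewhere. Unless $r=4$ and $m_1=0$, hypothesis {\rm (H)} fails.
\end{prop}

\begin{proof}
The dual lattice is $\ZZ^r\cup(\ZZ+\frac12)^r$, and
$$\frac{\lambda(\mu)}{4\pi^2}=|\mu|^2+m_0\sum_{i<j}\max\{|\mu_i|,|\mu_j|\}+\frac{m_1}2\sum_i|\mu_i|\,.$$
This increases in each $|\mu_i|$. So the minimizers are among the signed permutations of $e_1$ and $\eta=(\frac12,\dots,\frac12)$, and
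$$P_{\lambda_1}=\text{const}+b_1\sum_i\cos2\pi x_i+b_2\prod_i\cos\pi x_i\,,\qquad(b_1,b_2)\ne(0,0)\,.$$
The cell $\{0,e_1+e_2,e_1+e_3\}$ has center $c=(\frac23,\frac13,\frac13,0,\dots,0)$, where
$$\partial_{x_1}P_{\lambda_1}(c)=\sqrt3\,\pi\,(b_1-b_2/8)\,.$$
Thus (H) requires $b_2=8b_1\ne0$. In particular,
$$0=\frac{\lambda(\eta)-\lambda(e_1)}{\pi^2}=(r-4)\bigl(1+(r-1)m_0\bigr)+(r-2)m_1\,.$$
Apart from the excluded case, this leaves $r=3$ and $m_1=1+2m_0$. A root system $B_3$ has multiplicities $(m_0,m_1)=(1,k)$ or $(2,2)$, so only two spaces remain. We compute $b_1:b_2$ for each from (F4).

If $(m_0,m_1)=(0,1)$, then $M$ is a quotient of $(\SS^2)^3$. The relevant spherical functions are $\frac14+\frac34\cos2\pi x_i$, each with $d_\mu=5$, and $\prod\cos\pi x_i$, with $d_\mu=27$. Hence $b_2/b_1=36/5$.

If $(m_0,m_1)=(1,3)$, then $M$ is the Grassmannian of oriented $3$-planes in $\RR^9$, with principal angles $\pi x_i$. The traceless symmetric matrices give the spherical function $\frac14+\frac14\sum\cos2\pi x_i$, with $d_\mu=44$. The third exterior power gives $\prod\cos\pi x_i$, with $d_\mu=84$. Hence $b_2/b_1=84/11$. Neither ratio equals $8$.
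\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Proposition~\ref{prop-regular} shows that (3) implies (1), and clearly (1) implies (2). Assume (2). By Proposition~\ref{prop-lattice}, Lemma~\ref{lem-roots}, and (F1), $M$ is a product of spaces of two kinds. Either the lattice is an orthogonal sum $\bigoplus\ZZ v_i$, or it is similar to a root lattice of rank at least two. Each factor satisfies (H), so we may treat them separately.

\smallskip
Let $\Lambda=\bigoplus\ZZ v_i$, and let $m_{ij}^\pm$ be the multiplicity of $(v_i\pm v_j)/|v_i|^2$. Each $\{0,v_i\}$ is a cell, and Lemma~\ref{lem-edge} gives
$$m_{ij}^+-m_{ij}^-=v_j\cdot\cR v_i=0\qquad(i\ne j)\,.$$
So $m$ is invariant under sign changes. Join $i$ to $j$ when $m_{ij}^\pm>0$. The components of this graph split $M$ as a product. Within one component the $v_i$ have equal length, and $W$ contains all their permutations. Thus every factor is regular.

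\smallskip
Now let $\Lambda$ be a root lattice of rank at least two, so that $\Sigma\subset\Phi\cup\Phi'$. Any $v,z\in\Phi$ with $v\cdot z=1$ form a cell with $0$. By Proposition~\ref{prop-triangle} and the irreducibility of $\Phi$, either $\Phi\subset\Sigma$ or $\Phi\cap\Sigma=\emptyset$. In both cases $m$ is constant on $\Phi$. Proposition~\ref{prop-AE} leaves only $A_2$ and $D_r$.

By Lemma~\ref{lem-edge}, all vectors in $\Phi$ are eigenvectors of $\cR$, so $\cR$ is scalar. The contribution of $\Phi$ to $\cR$ is scalar as well. Hence so is $\sum_{\alpha\in\Phi'}m_\alpha\,\alpha\otimes\alpha$.

For $A_2$, the three matrices $\alpha\otimes\alpha$ are linearly independent and have scalar sum. So $m$ is constant on $\Phi'$, and $M$ is regular. For $D_r$ with $r\ne4$, $m$ is constant on $\{\pm e_i\}$, and Proposition~\ref{prop-D} excludes this case.

For $D_4$, the set $\Sigma\cap\Phi'$ is either empty or a subsystem of rank four of $\Phi'$, which is itself of type $D_4$. If it is empty or all of $\Phi'$, then $m$ is constant on $\Phi'$ and $M$ is regular. Otherwise it consists of four orthogonal pairs, which have equal multiplicity. After an automorphism of $\Lambda$ these are the $\pm e_i$, and Proposition~\ref{prop-D} excludes this case too.
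\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-list}]
We compare Lemma~\ref{lem-roots} with the table of root multiplicities in~\cite[Ch.~X]{He1}.

For $\Lambda=\ZZ^r$, a regular space without the roots $e_i\pm e_j$ is a product of spaces of rank one. Otherwise there are three possibilities. The first is that $M$ is simply connected of type $C_r$ or $BC_r$, which gives the Hermitian spaces, the quaternionic Grassmannians, and $Sp(r)$. The second is that $M$ is adjoint of type $B_r$, which gives real Grassmannians, $SO(2r+1)$, and $\Gr_2(\HH^4)/\ZZ_2$. The third is type $D_r$ with lattice $\ZZ^r$, which gives $\Gr_r(\RR^{2r})$, $SO(2r)$, and the two remaining entries, for $r=3$ and $r=2$.

For $\Lambda=A_2$ or $D_4$, the set $\Sigma$ is $\emptyset$, $\Phi$, $\Phi'$, or $\Phi\cup\Phi'$. These give, in order, the torus, the simply connected spaces of type $A_2$ or $D_4$, their adjoint spaces, and the spaces of type $G_2$ or $F_4$.
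\end{proof}

\section{\bf The non-symmetric case}\label{sec-beyond}

\begin{proof}[Proof of Theorem~\ref{thm-ncp}]
By~\cite[Theorem 2.4]{BM1}, hypothesis (H) implies that the kernel of each spectral projection is constant on the diagonal. Hence neither $K_t(x,x)$ nor the distribution $s\mapsto\cos(s\sqrt{-\Delta})(x,x)$ depends on $x$.

Suppose that $M=\tilde M/\Gamma$ has no conjugate points, where $\tilde M$ is the universal cover. This distribution is the sum over $\gamma\in\Gamma$ of the wave kernels of $\tilde M$ at $(\tilde x,\gamma\tilde x)$. The Hadamard parametrix is valid on all of $\tilde M$~\cite{Be}. So for $s>0$, the term of $\gamma\ne1$ is singular exactly at $s=d(\tilde x,\gamma\tilde x)$, and the term of the identity is smooth. Each leading singularity is a positive multiple of one that depends only on this distance, so no cancellation occurs.

It follows that the countable set $\{d(\tilde x,\gamma\tilde x):\gamma\in\Gamma\}$ does not depend on $\tilde x$. By continuity, each $\gamma$ has constant displacement. Conjugate elements then move $\tilde x$ by the same distance, so every conjugacy class is finite. As $\Gamma$ is finitely generated, its center has finite index, and $\Gamma$ has polynomial growth.

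A compact manifold without conjugate points whose fundamental group has polynomial growth is finitely covered by a flat torus. This is Lebedeva's extension~\cite{Le} of the theorem of Burago and Ivanov~\cite{BI}. Thus $\tilde M$ is Euclidean. A Euclidean isometry of constant displacement is a translation, so $M$ is a flat torus.

On a surface with Gauss curvature $k$, we have $4\pi tK_t(x,x)=1+\frac13k(x)t+O(t^2)$. So (H) forces $k$ to be constant. If $k>0$, then $M$ is a round sphere or projective plane. If $k\le0$, there are no conjugate points, and $M$ is a flat torus. Theorem~\ref{thm-main} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-berger}]
Let $S$ be the unit sphere in $\CC^{n+1}$ or $\HH^{n+1}$, and let $U$ be the group of unit scalars, acting on the right. Then $M=S/U_0$, where $U_0=\{\pm1\}$ or $U_0=U(1)$, respectively. The metric $g_\tau$ is induced by shrinking the $U$-orbits in $S$. On $S$ its Laplacian is $\Delta_0+\tau\Delta_U$, where $\Delta_U$ is the Laplacian along the orbits, and the two terms commute~\cite{BB}.

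By homogeneity, we may place the source at $o=(1,0,\dots,0)$. Let $q$ be the first coordinate on $S$, let $\rho=|q|$, and let $\eta\in[0,\frac\pi2]$ be the distance in $U$ from $q/\rho$ to $U_0$. For $\tau=0$, the distance from $o$ in $M$ is $\arccos(\rho\cos\eta)$. By Theorem~\ref{thm-rank1}, the heat kernel of $g_0$ is therefore non-decreasing in $\rho$ and non-increasing in $\eta$.

Up to a constant factor, the heat kernel of $g_\tau$ is obtained by applying $e^{t\tau\Delta_U}$. For fixed $\rho$, this is the heat semigroup of $U/U_0$, a circle or a round two-sphere on which $\eta$ is the distance from a point. It preserves the first monotonicity by positivity, and the second by Lemma~\ref{lem-cone} with $r=1$.

The geodesic flow of $g_\tau$ on $S$ is the composition of two commuting flows, the round one and a motion along the orbits. So the horizontal lift of a geodesic from $o$, suitably parametrized, has
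$$q(s)=(\cos s+bj\sin s)\,e^{\tau bjs}\,,$$
where $0\le b\le1$ and $j$ is an imaginary unit orthogonal to $U_0$. There is a first time $s_0\le\frac\pi2$ at which $\operatorname{Re}q=0$. On $[0,s_0)$ the function $\rho$ is non-increasing and $\eta$ is non-decreasing, so the heat kernel is non-increasing.

It remains to see that the geodesic is not minimal beyond $s_0$. By symmetry, the $g_\tau$-distance from $o$ in $S$ depends only on $\operatorname{Re}q$ and $|q|$. Hence the point reached at time $s_0$ is equidistant from $o$ and $-o$. These two points represent the same point of $M$. If the geodesic remained minimal, we could replace its initial segment by a shortest path from $-o$ and obtain a minimizing curve with a corner, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM} D. Alonso-Or\'an, F. Chamizo, \'A. D. Mart\'inez, A. Mas, {\em Pointwise monotonicity of heat kernels}, arXiv:1807.11072.

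\bibitem{AB} R. Atar, K. Burdzy, {\em On Neumann eigenfunctions in lip domains}, J. Amer. Math. Soc. 17 (2004), 243--265.

\bibitem{BMVZ} C. Bachoc, P. Moustrou, F. Vallentin, M. C. Zimmermann, {\em Polarization of lattices: stable cold spots and spherical designs}, preprint, 2025.

\bibitem{Ba} A. Baernstein II, {\em A minimum problem for heat kernels of flat tori}, in: Extremal Riemann Surfaces, Amer. Math. Soc., 1997, 227--243.

\bibitem{Be} P. B\'erard, {\em On the wave equation on a compact Riemannian manifold without conjugate points}, Math. Z. 155 (1977), 249--276.

\bibitem{BB} L. B\'erard-Bergery, J.-P. Bourguignon, {\em Laplacians and Riemannian submersions with totally geodesic fibres}, Illinois J. Math. 26 (1982), 181--200.

\bibitem{BI} D. Burago, S. Ivanov, {\em Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. 4 (1994), 259--269.

\bibitem{BM1} A. Burchard, \'A. D. Mart\'inez, {\em On monotonicity of heat kernels: a new example and counterexamples}, arXiv:2502.08212.

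\bibitem{BM2} A. Burchard, \'A. D. Mart\'inez, {\em A new characterization of the round sphere}, arXiv:2611.08751.

\bibitem{CY} J. Cheeger, S.-T. Yau, {\em A lower bound for the heat kernel}, Comm. Pure Appl. Math. 34 (1981), 465--480.

\bibitem{CLZ} Z. Chen, C.-G. Long, S. Zhang, {\em Classification of critical points of heat kernels on flat tori and Riemann theta functions}, arXiv:2611.19067.

\bibitem{CS} J. H. Conway, N. J. A. Sloane, {\em Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{He1} S. Helgason, {\em Differential Geometry, Lie Groups, and Symmetric Spaces}, Academic Press, 1978.

\bibitem{He2} S. Helgason, {\em Groups and Geometric Analysis}, Academic Press, 1984.

\bibitem{Le} N. D. Lebedeva, {\em On spaces of polynomial growth with no conjugate points}, St. Petersburg Math. J. 16 (2005), 341--348.

\bibitem{Lo} O. Loos, {\em Symmetric Spaces II: Compact Spaces and Classification}, Benjamin, 1969.

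\bibitem{Mo} S. A. Molchanov, {\em Diffusion processes and Riemannian geometry}, Russian Math. Surveys 30 (1975), 1--63.

\bibitem{NS} R. Neel, D. Stroock, {\em Analysis of the cut locus via the heat kernel}, Surveys in Differential Geometry IX, Int. Press, 2004, 337--349.

\bibitem{NSS} A. Nowak, P. Sj\"ogren, T. Z. Szarek, {\em Genuinely sharp heat kernel estimates on compact rank-one symmetric spaces, for Jacobi expansions, on a ball and on a simplex}, arXiv:1905.10581.

\bibitem{Sa} T. Sakai, {\em On cut loci of compact symmetric spaces}, Hokkaido Math. J. 6 (1977), 136--161.

\bibitem{Ta} M. Takeuchi, {\em Modern Spherical Functions}, Amer. Math. Soc., 1994.

\bibitem{Zi} W. Ziller, {\em Homogeneous Einstein metrics on spheres and projective spaces}, Math. Ann. 259 (1982), 351--358.

\end{thebibliography}

\end{document}
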